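\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremd}{Theorem D}
\newtheorem*{corollaryone}{Corollary A1}
\newtheorem*{corollarytwo}{Corollary A2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cd}{\operatorname{cd}}
\newcommand{\hd}{\operatorname{hd}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\fpinfty}{\operatorname{FP}_\infty}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathcal E}
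\newcommand{\n}{\mathfrak n}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Cohomological Dimension]{Cohomological Dimension of Elementary Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kropholler and Mart\'inez-P\'erez determined the homological dimension of elementary amenable groups over every coefficient ring. We determine the cohomological dimension, over every coefficient ring and in every cardinality, when the finitely generated subgroups are virtually torsion-free. The answer is the one conjectured by Bridson and Kropholler. It includes Holt's conjecture on the dimension of locally finite groups, and it yields a criterion for finite cohomological dimension valid for all elementary amenable groups. We also show, by means of uncountable examples, that the Bridson--Kropholler formula is false without a restriction on torsion.
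\end{abstract}

\maketitle

\section{Statement of Results}

Let $k$ be a coefficient ring, that is, a non-zero commutative ring. A group has \emph{no $k$-torsion} if the orders of its finite subgroups are units of $k$. For an elementary amenable group $G$ with no $k$-torsion, Kropholler and Mart\'inez-P\'erez \cite{KMP} proved that the homological dimension $\hd_k(G)$ is the Hirsch length $h(G)$. For countable $G$ this leaves two possible values, $h(G)$ and $h(G)+1$, for the cohomological dimension $\cd_k(G)$. For larger groups it leaves more. Our main theorem gives the exact value.

\begin{theorema}
Let $k$ be a coefficient ring and let $G$ be an elementary amenable group with no $k$-torsion. Suppose that every finitely generated subgroup of $G$ is virtually torsion-free. Then
\[
\cd_k(G)=
\begin{cases}
h(G)&\text{if $G$ is constructible,}\\
h(G)+n+1&\text{if $G$ is not constructible and $|G|=\aleph_n$, $n<\omega$,}\\
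\infty&\text{if $|G|\ge\aleph_\omega$.}
\end{cases}
\]
\end{theorema}

The hypothesis on subgroups holds for torsion-free groups, for locally polycyclic-by-finite groups, and for linear groups in characteristic zero. The case of Hirsch length zero settles a conjecture of Holt \cite{Holt}, in the general form stated in \cite[Conjecture 1.7]{DKLT}. No axiom beyond ZFC is used.

\begin{corollaryone}
A locally finite group $G$ of cardinality $\aleph_n$, $n<\omega$, with no $k$-torsion has $\cd_k(G)=n+1$.
\end{corollaryone}

The next corollary needs no hypothesis on subgroups.

\begin{corollarytwo}
Let $G$ be any elementary amenable group and let $T$ be its largest locally finite normal subgroup.
\begin{enumerate}
\item $\cd_k(G)$ is finite if and only if $G$ has no $k$-torsion, $h(G)<\infty$ and $|G|<\aleph_\omega$.
\item If $\cd_k(G)=h(G)<\infty$ then $G/T$ is constructible.
\end{enumerate}
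\end{corollarytwo}

Bridson and Kropholler \cite[Part III]{BK} conjectured that the formula in Theorem A holds for all elementary amenable groups with no $k$-torsion. This is not so.

\begin{theoremb}
For all integers $h,n\ge1$ there is a (locally finite)-by-$\Z^h$ group $G$ of cardinality $\aleph_n$ with $\cd_\Q(G)=h+n$.
\end{theoremb}

We do not settle the countable case of the conjecture in full. By Corollary A2, a countable counterexample would have to be an extension of an infinite locally finite group by a constructible group.

\subsection*{Subsidiary Results}

Two ingredients can be stated without reference to amenability. The first contains all the set theory needed for the lower bound in Theorem A.

\begin{theoremc}
Let $k$ be a field, let $h\ge0$ and $n\ge1$, and let $G$ be a group with
\[\hd_k(G)\le h,\qquad \cd_k(G)\le h+n,\qquad |G|\ge\aleph_n.\]
Then every countable subset of $G$ lies in a subgroup $K$ having overgroups $K_1,\dots,K_n$ in $G$ with the following properties.
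\begin{enumerate}
\item Each index $|K_i:K|$ is infinite.
\item If $W$ is the kernel of the natural map $k[G/K]\to\bigoplus_i k[G/K_i]$, then
\[H_h\Big(G,W\otimes\prod_jM_j\Big)\to\prod_jH_h(G,W\otimes M_j)\]
is injective for every family of $kG$-modules $M_j$.
\end{enumerate}
\end{theoremc}

The second is the source of the examples in Theorem B. For a finite group $F$ we write $\widehat F$ for the sum of its elements in a group ring.

\begin{theoremd}
There is a non-trivial countable locally finite group $T$ with an automorphism $\tau$ such that, for every finite subgroup $F$ of $T$, the elements $\tau^i(\widehat F)$, $i\in\Z$, generate $\Q T$ as a left ideal.
\end{theoremd}

\subsection*{Organization of the paper}

Section 2 describes earlier work and states the results that we quote. In Section 3 we reduce Theorem A to a lower bound over a field, and introduce the homology classes that detect this bound. Theorem C is proved in Section 4. Finitely generated groups are treated in Section 5, and the proof of Theorem A is finished in Section 6. Section 7, which can be read on its own, proves Theorem D. We deduce Theorem B in Section 8.

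\section{Background Material and Historical Remarks}

Modules are left modules. Tensor products without a subscript are over $k$ and carry the diagonal action.

\subsection*{Countable Groups}
Kropholler \cite{K86} proved that a torsion-free solvable group satisfies $\cd_\Z(G)=h(G)<\infty$ exactly when it is constructible. Since $\cd_k\le\cd_\Z$, this gives no lower bound over a field. Bridson and Kropholler \cite{BK} proved their conjecture over $\Q$ for countable nilpotent-by-polycyclic groups. Their theorem includes some groups, such as lamplighter groups, that lie outside Theorem A. It also covers the case $k=\Q$ of the dimension calculation in Section 5, where the new point is positive characteristic. For a recent account of the bounds $h(G)\le\cd_\Q(G)\le h(G)+n+1$ for virtually solvable groups, and of their Gorenstein analogues, see \cite{EGR}.

\subsection*{Locally Finite Groups}
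For $n\le1$, Corollary A1 follows from Dunwoody's description of the groups of cohomological dimension one \cite{Dunwoody}; see also \cite{Holt}. Osofsky proved it for groups generated by pairwise permutable finite subgroups, and Kropholler and Thomas \cite{KT} proved that Holt's conjectures are consistent with ZFC. The history is surveyed in \cite[\S1]{DKLT}. Holt also made conjectures about the individual groups $H^i(G,kG)$, which we do not address.

\subsection*{Hirsch Length and Constructible Groups}
Suppose that $G$ is elementary amenable of finite Hirsch length, with largest locally finite normal subgroup $T$. Then $G/T$ has a subgroup of finite index which is an extension of a torsion-free nilpotent group of finite Hirsch length by a free abelian group of finite rank. This is due to Hillman and Linnell; see \cite[Lemma 2.1]{KMP}. In particular, $G/T$ is countable and virtually torsion-free.

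An elementary amenable group is \emph{constructible} if it can be reached from the trivial group by finitely many finite extensions and ascending HNN-extensions. This is equivalent to being of type $\fpinfty$ over $\Z$ \cite{BB,K93}, and so it is a commensurability invariant.

We write $N^\Q$ for the Mal'cev completion of a nilpotent group $N$.

\begin{theorem}[{\cite[Section 1]{KMP}}]\label{kmp}
\leavevmode
\begin{enumerate}
\item An elementary amenable group $G$ has $\hd_k(G)<\infty$ if and only if it has no $k$-torsion and $h(G)<\infty$. In that case $\hd_k(G)=h(G)$.
\item Let $\Gamma$ have a normal Mal'cev complete nilpotent subgroup $R$ of finite Hirsch length, with $\Gamma/R$ finitely generated abelian. Then $\Gamma=RC$ for some finitely generated nilpotent subgroup $C$.
\item Suppose further that $\Gamma$ is generated by $R$ and finitely many elements, each of which acts on $R_{\mathrm{ab}}$ as a root of a monic integer polynomial. Then every finite subset of $\Gamma$ lies in a subgroup of type $\fpinfty$.
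\end{enumerate}
\end{theorem}

\subsection*{Commensurate Subgroups}
When $h(G)<\infty$, let $\E(G)$ be the set of finitely generated subgroups of $G$ of Hirsch length $h(G)$.

\begin{lemma}\label{comm}
Let $G$ be an elementary amenable group of finite Hirsch length whose finitely generated subgroups are virtually torsion-free. Then $\E(G)$ is directed with union $G$, any two of its members are commensurate, and every subgroup of Hirsch length $h(G)$ contains a member.
\end{lemma}
\begin{proof}
The finitely generated subgroups of $G$ are virtually solvable of finite rank, hence minimax by a theorem of Robinson; see \cite{LR}. Now apply \cite[Lemmas 2.2 and 2.4]{KMP}.
\end{proof}

\subsection*{Projective Dimension}
The following facts can be found in \cite{Jensen} and \cite{Auslander} respectively.

\begin{lemma}\label{pd}
\leavevmode
\begin{enumerate}
\item A flat module presented by at most $\aleph_n$ generators and relations has projective dimension at most $n+1$.
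\item Suppose that a module is the union of a continuous well-ordered chain of submodules, starting at $0$, whose successive quotients have projective dimension at most $n$. Then it has projective dimension at most $n$. \qed
\end{enumerate}
\end{lemma}

\section{Reductions for the Proof of Theorem A}

\begin{lemma}\label{upper}
Let $G$ be elementary amenable with no $k$-torsion and with $h=h(G)<\infty$. If $|G|\le\aleph_n$ then $h\le\cd_k(G)\le h+n+1$. If $G$ is constructible then $\cd_k(G)=h$.
\end{lemma}
\begin{proof}
The lower bound is Theorem \ref{kmp}(i). A ring homomorphism $k_0\to k$ gives $\cd_k\le\cd_{k_0}$. So for the upper bounds we may replace $k$ by the countable subring generated by the inverses of the orders of the finite subgroups. The $h$th syzygy in a free resolution of $k$ is flat, and can be taken to have cardinality at most $\aleph_n$. Apply Lemma \ref{pd}(i). If $G$ is constructible then this syzygy can be taken to be finitely presented, and it is then projective.
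\end{proof}

Theorem A is clear when $h(G)=\infty$. It therefore remains to show that $\cd_k(G)>h(G)+n$ when $h(G)$ is finite, $G$ is not constructible and $|G|\ge\aleph_n$. For this we may replace $k$ by a residue field. \emph{From here to the end of Section 6, $k$ is a field.}

Fix $h\ge0$ and let $G$ be a group with $\hd_k(G)\le h$. We shall often use the fact that $H_h(A,-)$ is left exact for every subgroup $A$ of $G$. The next definition is modelled on the Mittag-Leffler condition of Raynaud and Gruson \cite{RG}.

\begin{definition}
A \emph{phantom} for a $kG$-module $W$ is a non-zero element in the kernel of
\[H_h\Big(G,W\otimes\prod_jM_j\Big)\to\prod_jH_h(G,W\otimes M_j)\]
for some family of $kG$-modules $M_j$. We say that \emph{$G$ has a phantom} if the trivial module $k$ has one.
\end{definition}

\begin{lemma}\label{phantom}
\leavevmode
\begin{enumerate}
\item If $H_h(G,W\otimes M)$ embeds, naturally in $M$, in a direct sum of copies of $M$, then $W$ has no phantom. In particular, if $G$ has a phantom then $\cd_k(G)>h$.
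\item If a subgroup $A$ of $G$ has a phantom and fixes a non-zero vector of $W$, then $W$ has a phantom.
\item If $T$ is a locally finite normal subgroup and $G/T$ has a phantom, then so does $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The natural map $\bigoplus\prod_jM_j\to\prod_j\bigoplus M_j$ is injective. If $P$ is a projective resolution of $k$ of length $h$, then $H_h(G,M)$ is contained in $(P_h\otimes M)_G$, which is a natural summand of a direct sum of copies of $M$.

(ii) The fixed vector gives an injective $A$-map $k\to W$. By left exactness it produces a phantom for $W$ over $A$. By Shapiro's lemma this lies in $H_h(G,W\otimes\Ind_A^G\prod_j M_j)$. Now apply left exactness to the injection $\Ind_A^G\prod_jM_j\to\prod_j\Ind_A^GM_j$.

(iii) As $T$ has no $k$-torsion, $H_*(G,M)=H_*(G/T,M)$ for all $k[G/T]$-modules $M$.
\end{proof}

\section{Uncountable Groups and Theorem C}

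The use of subresolutions of smaller cardinality goes back to Osofsky \cite{Osofsky}. We factor out $n$ of them at once.

\begin{proof}[Proof of Theorem C]
Since $h+n\ge1$, there is a free resolution $P\to k$ of length $h+n$. Choose a homogeneous $kG$-basis $\mathcal B$ of $P$, and a $k$-linear contracting homotopy of the augmented complex. Call a subset $Y$ of $G\sqcup\mathcal B$ \emph{closed} if
\begin{itemize}
\item $G_Y:=G\cap Y$ is a subgroup, and
\item the $k$-span of $\{gb;\ g\in G_Y,\ b\in\mathcal B\cap Y\}$, together with the term $k$ in degree $-1$, is stable under the differential and the homotopy.
\end{itemize}
Intersections of closed sets are closed. Each element of $P$ involves only finitely many of the vectors $gb$, so every infinite set lies in a closed set of the same cardinality.

For closed $Y$, let $P_Y$ be the $kG$-span of $\mathcal B\cap Y$. It is induced from a free resolution of $k$ over $G_Y$, and so it resolves $k[G/G_Y]$. Inclusions of closed sets induce the natural maps between these permutation modules.

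Let $Z_0$ be the given countable set. For $i=1,\dots,n$ in turn we choose a closed set $Y_i$ and a countably infinite set $Z_i\subseteq G$. Write $J_0=G$ and $J_i=G\cap Y_1\cap\dots\cap Y_i$. Given that $|J_{i-1}|\ge\aleph_{n-i+1}$, let $Y_i$ be a closed set of cardinality $\aleph_{n-i}$ containing $Z_0\cup\dots\cup Z_{i-1}$ and $\aleph_{n-i}$ elements of $J_{i-1}$. Then $|J_i|=\aleph_{n-i}$. Since $|J_{i-1}|>|Y_i|$, we can choose $Z_i\subseteq J_{i-1}$ with its elements in distinct cosets of $G_{Y_i}$. Set
\[K=\bigcap_jG_{Y_j},\qquad K_i=G\cap\bigcap_{j\ne i}Y_j.\]
Then $Z_0\subseteq K$ and $Z_i\subseteq K_i$, which proves (i).

For $S\subseteq\{1,\dots,n\}$ put $Y_S=\bigcap_{i\in S}Y_i$, with $Y_\emptyset=G\sqcup\mathcal B$. Let $\overline P=P/\sum_iP_{Y_i}$. This is a free complex concentrated in degrees at most $h+n$. With the usual alternating signs, we have a sequence
\[0\to P_{Y_{\{1,\dots,n\}}}\to\dots\to\bigoplus_{|S|=2}P_{Y_S}\to\bigoplus_iP_{Y_i}\to P\to\overline P\to0.\]
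It is split exact in each degree. Indeed, a basis element $b$ lying in no $Y_i$ occurs only in $P$ and $\overline P$. Any other $b$ contributes the augmented chain complex, over $kG$, of the simplex on $\{i;\ b\in Y_i\}$. Hence there is a spectral sequence, natural in $M$,
\[E^1_{p,q}=\bigoplus_{|S|=p}H_q(G,k[G/G_{Y_S}]\otimes M)\ \Longrightarrow\ H_{p+q}\big((\overline P\otimes M)_G\big).\]
Its terms vanish if $p>n$ or $q>h$. Therefore
\[H_{h+n}\big((\overline P\otimes M)_G\big)\cong E^2_{n,h}\cong H_h(G,W\otimes M),\]
the second isomorphism coming from left exactness. The left-hand side is a subspace of $(\overline P_{h+n}\otimes M)_G$, so (ii) follows from Lemma \ref{phantom}(i).
\end{proof}

\section{A Special Case of Theorem A}

In view of Section 3, the following proposition proves Theorem A for finitely generated groups.

\begin{proposition}\label{fg}
Let $G$ be a finitely generated, virtually torsion-free, elementary amenable group with no $k$-torsion and with $h(G)=h<\infty$. If $G$ is not constructible then it has a phantom.
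\end{proposition}

By Lemma \ref{phantom}(ii) we may pass to subgroups of finite index. So assume that $G$ has a torsion-free nilpotent normal subgroup $N$, of Hirsch length $m$ say, with $G/N\cong\Z^{h-m}$. As in \cite[Section 8]{KMP}, embed $G$ in an extension $\Gamma$ of $N^\Q$ by $G/N$. Theorem \ref{kmp}(ii) gives a finitely generated nilpotent supplement $C$ to $N^\Q$ in $\Gamma$. By Lemma \ref{comm}, $G$ has finite index in $\langle G,C\rangle$, so $C\cap G$ has finite index in $C$.

Let $\n$ be the rational Lie algebra of $N^\Q$. After replacing $C$, $G$ and $\Gamma$ by subgroups of finite index, we may assume that
\begin{itemize}
\item $G=NC$ and $\Gamma=N^\Q C$, and
\item the image of $C$ in $\GL(\n)$ has connected Zariski closure and consists of elements of positive determinant.
\end{itemize}
By a \emph{lattice} we mean a finitely generated subgroup of $N$ of Hirsch length $m$ that contains $N\cap C$. The lattices are commensurate, they are permuted by $C$, and $N$ is their directed union.

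\subsection*{A Fundamental Class}
Fix an orientation of $\n$. Each lattice $L$ is then an oriented Poincar\'e duality group, so $H_m(L,M)\cong M^L$ for every $kG$-module $M$. Under these isomorphisms, corestriction from $L$ to $L'$ is the norm map $v\mapsto\sum_{g\in L'/L}gv$, and conjugation by $c\in C$ is $v\mapsto cv$. The top corner of the Lyndon--Hochschild--Serre spectral sequence gives a natural isomorphism
\begin{equation}\label{top}
H_h(G,M)\cong H_m(N,M)^{G/N}\cong\Big(\varinjlim_L M^L\Big)^C,
\end{equation}
where the colimit is taken along the norm maps.

Let $f_L\colon G/C\to k$ be the characteristic function of $LC/C$, and let $D$ be the $kG$-module of functions generated by all the $f_L$. Since $L\supseteq N\cap C$, the norm from $L$ to $L'$ sends $f_L$ to $f_{L'}$. Also $cf_L=f_{cLc^{-1}}$. Thus the $f_L$ all represent the same non-zero $C$-invariant element of $\varinjlim D^L$, and \eqref{top} gives a class
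\[0\ne z\in H_h(G,D).\]
Incidentally, this is a short proof of the inequality $\hd_k(G)\ge h(G)$, which is the main point of \cite{KMP}.

\begin{lemma}\label{cosets}
If $G$ has no phantom then there is a lattice $L_0$ with the following property. For every lattice $L$, the characteristic function of $L_0$ on $N$ is a $k$-linear combination of characteristic functions of cosets $x\,cLc^{-1}$, with $x\in N$ and $c\in C$.
\end{lemma}
\begin{proof}
Put $M_L=D/kGf_L$. The image of $z$ in each $H_h(G,M_L)$ is zero, so its image in $H_h(G,\prod_LM_L)$ is zero. By \eqref{top}, some $f_{L_0}$ maps to zero in $\prod_LM_L$. Thus $f_{L_0}\in kGf_L$ for every $L$. Now pull back along $N\to G/C$.
\end{proof}

\subsection*{Weights}
We next show that the valuations of the eigenvalues of $C$ lie in an open half-space. Conditions of this kind are familiar from the theory of metabelian groups \cite{BG}.

Let $\mathbf N$ be the unipotent $\Q$-group with Lie algebra $\n$, and let $\mathbb A$ be the ring of finite ad\`eles. We use strong approximation and the congruence subgroup property for unipotent groups (see \cite{PR}) in the following form: the closure $\overline L$ of a lattice in $\mathbf N(\mathbb A)$ is a compact open subgroup, and $\overline L\cap N^\Q=L$. It follows that the closure $\overline N$ of $N$ is the directed union of the $\overline L$. It is open and $C$-invariant, and each of its compact subsets lies in some $\overline L$.

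Choose a norm on each $\n_p=\n\otimes\Q_p$. For $\chi\in\Hom(C,\mathbb R)$ set
\[\n_p(\chi)=\Big\{u\in\n_p;\ \sup_{c\in C}e^{-\chi(c)}\|cu\|<\infty\Big\}.\]
Clearly $[\n_p(\chi),\n_p(\psi)]\subseteq\n_p(\chi+\psi)$.

A connected nilpotent linear algebraic group is the direct product of a torus and a unipotent group. So, over some number field $\mathbb K$, there are finitely many common eigenvectors for $C$ in $\n\otimes\mathbb K$ whose characters $\lambda\colon C\to\mathbb K^\times$ account for all the eigenvalues of all the elements of $C$. Let $\Phi$ be the set of non-zero homomorphisms of the form $\log|\lambda|_{\mathfrak p}$, where $\mathfrak p$ is a finite place of $\mathbb K$. This set is finite, because $C$ is finitely generated.

If $\chi=\log|\lambda|_{\mathfrak p}$ and $\mathfrak p$ lies over $p$, then $\n_p(\chi)\ne0$. To see this, expand the eigenvector in $\n_p\otimes_{\Q_p}\mathbb K_{\mathfrak p}$ with respect to a $\Q_p$-basis of $\mathbb K_{\mathfrak p}$, and take a non-zero coefficient.

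\begin{lemma}\label{halfspace}
If $G$ has no phantom then $0$ is not in the convex hull of $\Phi$.
\end{lemma}
\begin{proof}
Suppose that it is. Consider non-empty finite families $(p_i,\chi_i,u_i)$, $1\le i\le r$, such that
\begin{itemize}
\item $0\ne u_i\in\n_{p_i}(\chi_i)$,
\item $U_i:=\exp(\Q_{p_i}u_i)$ is contained in $\overline N$, and
\item $\sum\alpha_i\chi_i=0$ for some real numbers $\alpha_i>0$.
\end{itemize}
There is such a family with all $\chi_i$ in $\Phi$. Indeed, the second condition is automatic when $\chi_i\ne0$: if $\chi_i(c)<0$ then a high power of $c$ conjugates any given element of $U_i$ into the open $C$-invariant subgroup $\overline N$.

Among all such families choose one with $r$ least. Subject to this, make the sum of the depths of the $u_i$ in the lower central series as large as possible. We claim that the $U_i$ commute with each other.

If not, we may suppose that $p_1=p_2=p$, that $[u_1,u_2]\ne0$, and that $\alpha_1\le\alpha_2$. The nilpotent group $\langle U_1,U_2\rangle$ has divisible abelianization and is therefore divisible. By the Mal'cev correspondence its logarithm is a Lie $\Q$-algebra, so it contains $\exp(\Q_p[u_1,u_2])$. Replace $(\chi_1,u_1)$ by $(\chi_1+\chi_2,[u_1,u_2])$ and $\alpha_2$ by $\alpha_2-\alpha_1$, discarding the second member if $\alpha_1=\alpha_2$. The new family is shorter or deeper. This contradiction proves the claim.

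Let $L_0$ be as in Lemma \ref{cosets}. No $U_i$ is relatively compact. We can therefore choose $a_i\in U_i$, one after another, so that $a_I:=\prod_{i\in I}a_i$ lies outside $\overline{L_0}$ for every non-empty $I\subseteq\{1,\dots,r\}$. Each of the sets
\[\{c^{-1}a_ic;\ c\in C,\ \chi_i(c)\ge0\}\]
is relatively compact in $\overline N$, so there is a lattice $L$ whose closure contains them all. For every $c\in C$, some $\chi_i(c)$ is non-negative. Hence every conjugate $c\overline Lc^{-1}$ contains one of the $a_i$.

By density, the identity in Lemma \ref{cosets} extends to an identity of locally constant functions on $\overline N$. It expresses the characteristic function of $\overline{L_0}$ as a sum of functions, each invariant under right translation by some $a_i$. Since the $a_i$ commute, the functional
\[f\mapsto\sum_{I\subseteq\{1,\dots,r\}}(-1)^{|I|}f(a_I)\]
vanishes on all such functions. But it takes the value $1$ on the characteristic function of $\overline{L_0}$, a contradiction.
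\end{proof}

\begin{proof}[Proof of Proposition \ref{fg}]
Suppose that $G$ has no phantom. By Lemma \ref{halfspace}, the open cone in $C_{\mathrm{ab}}\otimes\mathbb R$ on which all members of $\Phi$ are negative is non-empty. So it contains the image of some $c\in C$. Let $x_1,\dots,x_r$ generate $C$. For large $s$, the generators $c,c^sx_1,\dots,c^sx_r$ all lie in this cone. Their eigenvalues on $\n$ have absolute value at most $1$ at every finite place, and so are algebraic integers. Their characteristic polynomials on $(N^\Q)_{\mathrm{ab}}=\n/[\n,\n]$ therefore lie in $\Z[t]$.

By Theorem \ref{kmp}(iii), $G$ lies in a subgroup of $\Gamma$ of type $\fpinfty$. It has finite index there by Lemma \ref{comm}. Hence $G$ is constructible.
\end{proof}

\section{Proof of Theorem A}

Let $G$ satisfy the hypotheses of Theorem A, with $h=h(G)<\infty$, and write $\E=\E(G)$.

\begin{proposition}\label{sub}
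Let $K$ be a subgroup of $G$ of Hirsch length $h$ that is not constructible. Then every non-zero submodule $W$ of $k[G/K]$ has a phantom.
\end{proposition}
\begin{proof}
Choose $0\ne w\in W$, and let $S_1,\dots,S_r$ be the stabilizers of the points in its support. They are conjugates of $K$, so by Lemma \ref{comm} their intersection contains some $A\in\E$. If $A$ is not constructible, Proposition \ref{fg} and Lemma \ref{phantom}(ii) finish the proof.

Assume then that $A$ is constructible. So are all members of $\E$. Hence no $S_i$ is finitely generated, and each index $|S_i:A|$ is infinite.

We use the following notation. If $\xi$ is a $B$-fixed vector in a module $Y$ and $y\in H_h(B,M)$, then $\xi\cdot y\in H_h(B,Y\otimes M)$ is the image of $y$ under $m\mapsto\xi\otimes m$. By left exactness, it is non-zero whenever $\xi$ and $y$ are.

\medskip\noindent
\emph{Claim. For each $E\in\E$ containing $A$ there are a $kG$-module $M_E$ and a class $z_E\in H_h(A,M_E)$ such that $w\cdot z_E$ has non-zero image in $H_h(E,W\otimes M_E)$ and zero image in $H_h(G,W\otimes M_E)$.}
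\medskip

Choose $E'\in\E$ containing $E$, with $|E'\cap S_i:A|>r|E:A|$ for all $i$. Then
\[\dim kE'w\le\sum_i|E':E'\cap S_i|<|E':E|,\]
so the map $\Ind_E^{E'}(kEw)\to W$ is not injective. Let $U$ be the kernel of the map $k[E'/A]\to W$ given by $gA\mapsto gw$. Take a non-zero element in the kernel of the former map, translate it so that its component at the coset $E$ is non-zero, and lift it to $k[E'/A]$. This gives an element $u=\sum u_{gA}\,gA$ of $U$ with $\sum_{gA\subseteq E}u_{gA}\,gw\ne0$.

Let $V$ be the dual of the finite-dimensional $kE'$-module $U$, and let $v\in V^A$ be the functional that reads off the coefficient of $A$. For $A\le B\le E'$ put
\[\xi_B=\sum_{g\in B/A}g(w\otimes v)\in W\otimes V=\Hom(U,W).\]
This is the map $u\mapsto\sum_{gA\subseteq B}u_{gA}\,gw$. Thus $\xi_E\ne0$ and $\xi_{E'}=0$.

Since $\hd_k(E')=h$, there are a $kE'$-module $M$ and a non-zero class $y\in H_h(E',M)$. Its transfer $y_B\in H_h(B,M)$ is non-zero, because transfer is induced by an injection $M\to\Ind_B^{E'}M$. The projection formula for cap products gives
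\[\operatorname{cor}_A^B\big((w\otimes v)\cdot y_A\big)=\xi_B\cdot y_B.\]
This is non-zero for $B=E$ and zero for $B=E'$. Let $M_E=\Ind_{E'}^G(V\otimes M)$, which has $V\otimes M$ as a direct summand over $E'$, and let $z_E=v\cdot y_A$. The claim follows.

As $A$ is of type $\fpinfty$, its homology commutes with products. So the $z_E$ are the components of a class $z\in H_h(A,\prod_E M_E)$. The image of $w\cdot z$ in $H_h(G,W\otimes\prod_EM_E)$ has all its components zero. It is itself non-zero, because it survives in the homology of each $E$, and $G$ is the directed union of these subgroups. It is the required phantom.
\end{proof}

\begin{proof}[Proof of Theorem A]
Suppose that $G$ is not constructible, that $|G|\ge\aleph_n$, and that $\cd_k(G)\le h+n$. By Section 3 it suffices to reach a contradiction. If $n=0$, then Proposition \ref{sub} with $K=G$ contradicts Lemma \ref{phantom}(i).

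Let $n\ge1$. Since $G$ is uncountable, there is a strictly ascending chain $A_0<A_1<\cdots$ in $\E$. Apply Theorem C to its union, obtaining $K$, the $K_i$, and a module $W$ with no phantom. The index $|K:A_0|$ is infinite, so $K$ is not finitely generated, by Lemma \ref{comm}. Proposition \ref{sub} now shows that $W=0$.

On the other hand, we can choose $E\in\E$ containing $A_0$ with $|E\cap K_i:E\cap K|>n$ for all $i$. The map that defines $W$ restricts to a map
\[k[E/(E\cap K)]\to\bigoplus_{i=1}^nk[E/(E\cap K_i)].\]
Its source is finite-dimensional and its target has smaller dimension. So $W\ne0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the Corollaries]
Corollary A1 is the case $h(G)=0$ of Theorem A. In Corollary A2(i), the conditions are sufficient by Lemma \ref{upper}, and the first two are necessary by Theorem \ref{kmp}(i). When those two hold, $G/T$ is countable. So $|G|\ge\aleph_\omega$ would give $|T|\ge\aleph_\omega$, and then $\cd_k(G)\ge\cd_k(T)=\infty$ by Theorem A.

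For (ii) we may work over a residue field. If $G/T$ is not constructible then it has a phantom, by Proposition \ref{sub} applied to $G/T$. Parts (iii) and (i) of Lemma \ref{phantom} give $\cd_k(G)>h(G)$.
\end{proof}

\section{Partial Automorphisms and Theorem D}

A \emph{partial automorphism} of a finite group $F$ is an isomorphism $\phi\colon A\to B$ between subgroups of $F$. We call it \emph{aperiodic} if no non-trivial subgroup $S$ of $A$ satisfies $\phi(S)=S$. We build $(T,\tau)$ by repeating the following step.

\begin{proposition}\label{step}
Let $\phi$ be an aperiodic partial automorphism of a finite group $F$. Then $\phi$ extends to an aperiodic partial automorphism $\psi$ of a finite group $F'\ge F$ such that, for some $r\ge1$,
\begin{enumerate}
\item $\psi^i$ is defined on $F$ for $-1\le i\le r$, and
\item the elements $\psi^i(\widehat F)$, $0\le i\le r$, generate $\Q F'$ as a left ideal.
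\end{enumerate}
\end{proposition}

We first realize $\phi$ by a Singer cycle in a finite general linear group. We then show that (ii) holds in that group. Finally we restore aperiodicity without losing (ii).

\subsection*{Singer Cycles}
The first lemma uses the controller of an ideal, as in \cite{Passman}.

\begin{lemma}\label{control}
Let $\phi\colon A\to B$ be an aperiodic partial automorphism of $F$, and let $I$ be a non-zero proper left ideal of $\C A$. Then $\C F\,I\ne\C F\,\phi(I)$.
\end{lemma}
\begin{proof}
Put $J=\C F\,I$, so that $I=J\cap\C A$. Say that a subgroup $S$ \emph{controls} $J$ if $J=\C F(J\cap\C S)$. Equivalently, $J$ is stable under the truncation map $\C F\to\C S$. The second description shows that there is a least such $S$. Then $S\le A$ and $I=\C A(I\cap\C S)$. If $J=\C F\,\phi(I)$, then $\phi(S)$ also controls $J$, so $\phi(S)=S$ and $S=1$. This makes $J$ equal to $0$ or $\C F$, a contradiction.
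\end{proof}

The last step of the next proof is the pole placement argument of control theory \cite{BP}.

\begin{lemma}\label{singer}
Let $\phi\colon A\to B$ be an aperiodic partial automorphism of $F$. There is a prime $p>|F|$ such that the following holds for all large primes $q$. The group $F$ embeds in $\SL_p(\F_q)$ so as to fix a non-zero vector, and there is $\sigma\in\GL_p(\F_q)$ such that
\begin{enumerate}
\item $\sigma a\sigma^{-1}=\phi(a)$ for all $a\in A$, and
\item $\F_q[\sigma]$ is a field of order $q^p$ with multiplicative group $\langle\sigma\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $V=(\C F)^s$, where $s$ is even and $s>|A|^2+1$. The group $F$ acts on $V$ by permutation matrices of determinant $1$. Put
\[X=\{\sigma\in\operatorname{End}_\C(V);\ \sigma a=\phi(a)\sigma\text{ for all }a\in A\}.\]
This vector space is defined over $\Q$. It contains invertible elements, because $V$ is free of the same rank over $\C A$ and $\C B$.

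\smallskip
\emph{Step 1. There is a non-empty Zariski open subset $X^\circ$ of $X$ whose members have no eigenvector killed by $\widehat A$ and no left eigenvector killed by $\widehat B$.}

Consider triples $(\sigma,v,\lambda)$ with $\sigma\in X$ invertible, $v\ne0$, $\sigma v=\lambda v$ and $\widehat Av=0$. The annihilator $I$ of $v$ in $\C A$ is a non-zero proper left ideal, and $\phi(I)v=0$ because $\lambda\ne0$. We bound the dimension of the set of triples with $\dim I$ fixed.

The ideal $I$ varies in a Grassmannian of dimension at most $|A|^2$. Write $V^I$ for the subspace of $V$ killed by $I$. The spaces $V^I$ and $V^{\phi(I)}$ have the same dimension $e$, which depends only on $\dim I$. A left ideal of the semisimple algebra $\C F$ is determined by its right annihilator. So Lemma \ref{control} shows that the space $V^I\cap V^{\phi(I)}$, which contains $v$, has dimension at most $e-s$. By semisimplicity again, evaluation at $v$ maps $X$ onto $V^{\phi(I)}$. Hence, given $v$ and $\lambda$, the equation $\sigma v=\lambda v$ has codimension $e$ in $X$. The triples therefore form a constructible set of dimension at most
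\[|A|^2+(e-s)+1+(\dim X-e)<\dim X,\]
and their image in $X$ is not dense. For left eigenvectors, apply the same argument to $\phi^{-1}$ and the transposed matrices.

\smallskip
\emph{Step 2. There are $\sigma_0\in X$, a $B$-fixed column $x$ and an $A$-fixed row $y$, all rational, such that $\sigma_0$ and $\sigma_0+xy$ have no common eigenvalue.}

Note that $xy\in X$ for all such $x$ and $y$. Let $\sigma\in X^\circ$ and choose $x,y$ generically. Then $\sigma+xy\in X^\circ$. By Step 1, for every eigenvalue $\lambda$ of $\sigma$, the row $y$ is non-zero on $\ker(\sigma-\lambda)$ and the column $x$ is not in the image of $\sigma-\lambda$. Consequently
\[\ker(\sigma+xy-\lambda)=\ker(\sigma-\lambda)\cap\ker y\]
has dimension one less than $\ker(\sigma-\lambda)$. Any new eigenvalue of $\sigma+xy$ has a one-dimensional eigenspace.

By repeating this we reach $\sigma_0\in X^\circ$ whose eigenspaces are all one-dimensional. One more application gives $x$ and $y$. The required property is the non-vanishing of a resultant, so it also holds for some rational triple.

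\smallskip
\emph{Step 3. Prescribing the characteristic polynomial.}

Let $d=\dim V$, and put $\alpha=\det(t-\sigma_0)$ and $\beta=y\operatorname{adj}(t-\sigma_0)x$. Since $\det(t-\sigma_0-xy)=\alpha-\beta$, the polynomials $\alpha$ and $\beta$ are coprime. For large primes $q$ we can reduce all the data modulo $q$, and $\alpha$ and $\beta$ remain coprime.

Fix a prime $p\ge2d$. Let $g\in\F_q[t]$ be the minimal polynomial of a generator of $\F_{q^p}^\times$. Write $g=\alpha\gamma-\beta\delta$ with $\deg\delta<d$. Then $\gamma$ is monic of degree $p-d$. Let $\sigma_1$ be its companion matrix, with cyclic vector $x_1$. Since $\deg\delta<p-d$, there is a row $y_1$ with $y_1\operatorname{adj}(t-\sigma_1)x_1=\delta$. Let $F$ act trivially on the $p-d$ new coordinates, and set
\[\sigma=\begin{pmatrix}\sigma_0&xy_1\\ x_1y&\sigma_1\end{pmatrix}.\]
Then $\sigma a=\phi(a)\sigma$ for all $a\in A$. Taking a Schur complement gives $\det(t-\sigma)=\alpha\gamma-\beta\delta=g$, which proves the lemma.
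\end{proof}

\subsection*{Angles between Eigenspaces}
The following estimate uses the multiplicity argument of Sarnak--Xue \cite{SX} and Gowers \cite{Gowers}.

\begin{lemma}\label{angle}
Fix a prime $p$ and $\varepsilon>0$. For all large primes $q$ the following holds. Let $\F$ and $\F'$ be distinct subfields of order $q^p$ in $M_p(\F_q)$. Let $\pi$ be an irreducible unitary representation of $\GL_p(\F_q)$ that is non-trivial on $\SL_p(\F_q)$. If $P$ and $P'$ are the orthogonal projections onto eigenspaces of $\F^\times$ and $\F'^\times$, then $\|PP'\|<\varepsilon$.
\end{lemma}
\begin{proof}
Put $r=p^4$, and regard the multiplication map $\mu\colon(\F\times\F')^r\to M_p(\F_q)$ as a polynomial map in $2rp$ variables. We first show that its differential is surjective at some point over $\overline{\F}_q$.

Let $\D$ and $\D'$ be the spans of $\F$ and $\F'$ in $M_p(\overline{\F}_q)$. Choose an eigenbasis for $\F$, indexed by $\Z/p$, that is permuted cyclically by the Frobenius map. Then $\D$ is the diagonal algebra. The Lie algebra generated by $\D$ and $\D'$ is Frobenius invariant and contains $\D$ properly. As $q>2$, it is spanned by $\D$ and some matrix units. So for some $c\ne0$ it contains $E_{i,i+c}$ for all $i$. Since $p$ is prime, it is the whole of $M_p(\overline{\F}_q)$.

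Let $\mathbf s=(s_1,\dots,s_{2j})$ be a tuple of units taken alternately from $\D$ and $\D'$. Set
\[Y(\mathbf s)=\sum_i(s_1\cdots s_{i-1})\,\D_i\,(s_1\cdots s_{i-1})^{-1},\]
where $\D_i$ is $\D$ for odd $i$ and $\D'$ for even $i$. If $g$ is the product of $\mathbf s$, then the differential of multiplication at $\mathbf s$ has image $Y(\mathbf s)g$. Concatenation of tuples satisfies
\begin{equation}\label{concat}
Y(\mathbf s\mathbf t)=Y(\mathbf s)+gY(\mathbf t)g^{-1}.
\end{equation}

Let $Y_j$ be the span of the $Y(\mathbf s)$ for all tuples of length $2j$. By \eqref{concat}, the $Y_j$ increase strictly until they become constant. So $Y_{p^2}$ contains $\D+\D'$ and is invariant under conjugation by $\D^\times$ and $\D'^\times$. It is therefore a sum of weight spaces for each of these tori, and hence is stable under $[\D,-]$ and $[\D',-]$. It thus contains the Lie algebra considered above, so $Y_{p^2}=M_p(\overline{\F}_q)$. By \eqref{concat}, any proper $Y(\mathbf s)$ can now be enlarged by appending a tuple of length $2p^2$. After $p^2$ such steps we have the required point.

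It follows that some $p^2\times p^2$ minor $\Delta$ of the Jacobian matrix of $\mu$ is a non-zero polynomial. From now on, implied constants depend only on $p$. The degree of $\Delta$ is $O(1)$, so $\Delta$ has $O(q^{2rp-1})$ zeros over $\F_q$. Each matrix has $O(q^{2rp-p^2})$ preimages at which $\Delta\ne0$. Indeed, once the variables not used to form the minor are fixed, these preimages are isolated solutions, and B\'ezout's theorem bounds their number.

Each of $P$ and $P'$ is the average of $\pi$ over a group of order $q^p-1$, weighted by a character. Expand $(PP')^r$, and separate the terms according to whether or not $\Delta$ vanishes. This gives $(PP')^r=\pi(\nu_1)+\pi(\nu_2)$, where $\nu_1$ and $\nu_2$ are functions on $\GL_p(\F_q)$ with
\[\sum_g|\nu_1(g)|=O(q^{-1}),\qquad\max_g|\nu_2(g)|=O(q^{-p^2}).\]
Plancherel's formula gives $(\dim\pi)\|\pi(\nu_2)\|^2=O(1)$. Since $\pi$ is non-trivial on some copy of $\SL_2(\F_q)$, we have $\dim\pi\ge(q-1)/2$. Therefore
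\[\|PP'\|^{2r}=\|(PP')^rP\|=O(q^{-1/2}).\qedhere\]
\end{proof}

\subsection*{The Proof of Theorem D}

\begin{proof}[Proof of Proposition \ref{step}]
Take $p$, $q$ and $\sigma$ from Lemma \ref{singer}, with $q$ so large that Lemma \ref{angle} applies with $\varepsilon=1/|F|$. Write $H=\GL_p(\F_q)$ and $\F=\F_q[\sigma]$, and let $r$ be the order of $\sigma$.

No element $f\ne1$ of $F$ normalizes $\F$. If it did, it would centralize $\F$, because the Galois group has prime order $p>|F|$. It would then lie in $\F$. This is impossible, since $f-1$ is non-zero and singular.

We claim that the elements $\sigma^i\widehat F\sigma^{-i}$ generate $\C H$ as a left ideal. If not, they kill a common non-zero vector in some irreducible unitary representation $\pi$. The vectors killed by all of them form a $\sigma$-invariant subspace, which contains a unit eigenvector $v$ of $\sigma$. Since $\widehat Fv=0$, the representation $\pi$ is non-trivial on $\SL_p(\F_q)$. Lemma \ref{angle}, applied to $\F$ and $f\F f^{-1}$, gives $|\langle fv,v\rangle|<1/|F|$ for $1\ne f\in F$. Hence $\langle\widehat Fv,v\rangle\ne0$, a contradiction.

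By linear algebra the same elements generate $\Q H$ as a left ideal. So they also generate $\F_\ell H$ for some prime $\ell$.

The next construction is a version of the Magnus embedding. Let $\langle z\rangle$ be infinite cyclic and let $R$ be the regular module $\F_\ell[H\times\langle z\rangle]$. In the group $R\rtimes(H\times\langle z\rangle)$ put $t=(\widehat B,\sigma z)$. This element normalizes the locally finite group $R\rtimes H$. Since $B$ fixes $\widehat B$, we have $tat^{-1}=\phi(a)$ for all $a\in A$.

Suppose that $(v,g)\in R\rtimes H$ commutes with $t^m$, where $m$ is a positive multiple of $r$. Then
\[(z^m-1)v=(g-1)\sum_{i=0}^{m-1}z^i\sigma^i\widehat B.\]
If $v\ne0$, the extreme powers of $z$ on the left differ by at least $m$, which is impossible on the right. So $v=0$, and $g$ fixes each $\sigma^i\widehat B$. Thus $g$ lies in $S=\bigcap_i\sigma^iB\sigma^{-i}$. But $S\le A$ and $\phi(S)=S$, so $g=1$. It follows that $t$ normalizes no non-trivial finite subgroup of $R\rtimes H$.

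Let $F'$ be the finite group generated by $H$ and the $t^iFt^{-i}$ for $-1\le i\le r$. Let $\psi$ be conjugation by $t$, with domain $F'\cap t^{-1}F't$. Then $\psi$ is aperiodic, extends $\phi$, and satisfies (i).

The kernel of the projection $F'\to H$ is an $\ell$-group, so the kernel of $\F_\ell F'\to\F_\ell H$ is nilpotent. The element $\psi^i(\widehat F)$ maps to $\sigma^i\widehat F\sigma^{-i}$. By Nakayama's lemma, the $\psi^i(\widehat F)$ generate $\F_\ell F'$ as a left ideal. Thus the map
\[(\Z F')^{r+1}\to\Z F',\qquad(c_i)\mapsto\sum_ic_i\,\psi^i(\widehat F),\]
is surjective modulo $\ell$. It therefore has full rank, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem D]
Start with a group $F_0$ of order two, and let $\phi_0$ be the identity map of its trivial subgroup. Apply Proposition \ref{step} repeatedly to obtain pairs $(F_j,\phi_j)$. Put $T=\bigcup F_j$ and $\tau=\bigcup\phi_j$. By (i), $\tau$ is an automorphism of $T$. Any finite subgroup $F$ lies in some $F_j$, and then $\widehat{F_j}$ is a left multiple of $\widehat F$. The result follows from (ii).
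\end{proof}

\section{Proof of Theorem B}

Let $T$ and $\tau$ be as in Theorem D. For every $\Q[T\rtimes\langle\tau\rangle]$-module $M$,
\begin{equation}\label{inj}
\text{the natural map }M^\tau\to M_T\text{ is injective.}
\end{equation}
Indeed, a vector in the kernel is killed by $\widehat F$ for some finite subgroup $F$. Being fixed by $\tau$, it is killed by every $\tau^i(\widehat F)$, and so it is zero.

For each ordinal $\beta\le\omega_n$ let $T_\beta$ be the restricted direct product $\bigoplus_{\alpha<\beta}T$. Put $G_\beta=T_\beta\rtimes\langle\tau\rangle$, with $\tau$ acting on every factor. The group $G=G_{\omega_n}$ has cardinality $\aleph_n$, and Corollary A1 applied to $T_{\omega_n}$ gives $\cd_\Q(G)\ge n+1$. We prove the reverse inequality.

For $\beta<\omega_n$ let $W_\beta$ be the kernel of the augmentation $\Q[G_{\beta+1}/G_\beta]\to\Q$. Since $\hd_\Q(G_{\beta+1})=1$, each $\Q G_{\beta+1}$-module $M$ gives an exact sequence
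\[0\to H_1(G_{\beta+1},W_\beta\otimes M)\to H_1(G_\beta,M)\to H_1(G_{\beta+1},M).\]
As $T_\beta$ and $T_{\beta+1}$ are locally finite, the last map is
\[(M_{T_\beta})^\tau\to(M_{T_{\beta+1}})^\tau.\]
This is injective, by \eqref{inj} applied to $M_{T_\beta}$ and the last factor of $T_{\beta+1}$. Thus the first term vanishes for every $M$, which says that $W_\beta$ is flat over $\Q G_{\beta+1}$. Since $|G_{\beta+1}|\le\aleph_{n-1}$, Lemma \ref{pd}(i) shows that $W_\beta$ has projective dimension at most $n$.

Let $J_\beta$ be the kernel of $\Q[G/G_0]\to\Q[G/G_\beta]$. These modules form a continuous chain with $J_0=0$, and $J_{\beta+1}/J_\beta$ is induced from $W_\beta$. By Lemma \ref{pd}(ii), $J_{\omega_n}$ has projective dimension at most $n$. In the exact sequence
\[0\to J_{\omega_n}\to\Q[G/G_0]\to\Q\to0\]
the middle term has projective dimension $1$, because $G_0$ is infinite cyclic. Hence $\cd_\Q(G)=n+1$.

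This is Theorem B for $h=1$. Taking the direct product with $\Z$ raises a finite cohomological dimension by exactly one, so $G\times\Z^{h-1}$ is the required group in general. \qed

\end{document}
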